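\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Identification in Auctions from the Reserve and Transaction Prices of Completed Sales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the reserve price and the transaction price of sold items nonparametrically identify auction models with additive unobserved heterogeneity. Unsold items, losing bids, and the numbers of potential and active bidders may all be missing, and the reserve is both binding and endogenous. The main tool is a version of Kotlarski's lemma for two measurements that are recorded only when one exceeds the other. When reserve prices are bounded below, it has exactly one exception, which is a memoryless distribution. Outside this exception, the seller's profit function in second-price auctions is identified up to scale under arbitrary correlation and asymmetry among bidders. With symmetric independent private values and an interval of binding reserves, the distributions of values and of the number of bidders are identified above the screening threshold. With bounded values, these distributions and an unknown entry cost are identified in both first- and second-price auctions.
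\end{abstract}

\section{Introduction}

Since Guerre, Perrigne, and Vuong (2000) and Athey and Haile (2002), a main goal of the econometrics of auctions has been to recover demand from the data that markets actually produce. Often these data are a list of completed sales, each with the price at which bidding opened and the price at which the item sold.

Such a list raises three problems at once. It is truncated, because items that attract no bid are left out. It does not report how many bidders were present. It also omits aspects of quality that both sides of the market observe, so that reserve prices are endogenous. The standard remedy for each problem is undermined by the others. Corrections for truncation use bidder counts or exogenous reserve prices. Methods for an unknown number of bidders use several bids per auction. Deconvolution of unobserved quality requires independent measurement errors, and truncation makes the errors dependent.

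Qi (2025) studies truncated transaction prices when items are homogeneous and the reserve is constant. Every positive result there uses the number of potential or of active bidders, and second-price auctions are not identified even if active bidders are counted. Unobserved heterogeneity is left as an open direction. Freyberger and Larsen (2022) allow for unobserved heterogeneity and an unknown number of bidders, but they need two order statistics of the bids in addition to the reserve.

I show that the two prices in a list of completed sales are enough. As in Freyberger and Larsen (2022), unobserved quality $\theta$ shifts all values, and the reserve is $\theta+\omega$, where $\omega$ is specific to the seller. The component $\omega$ is an experiment in reserve prices whose treatment is never observed and whose failures are never recorded. The results of this experiment can nevertheless be recovered.

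The central result, Theorem 1, is a statement about random variables. Let $\theta$, $\omega$, and $X$ be independent, with $\omega$ bounded below, and let $(\theta+\omega,\theta+X)$ be observed only when $X>\omega$. Then the three distributions are identified on the relevant ranges, unless the survival function of $X$ is an exponential times a periodic function. For every survival function of that form, identification can fail. The theorem requires no densities, no moments, and no condition on characteristic functions, and it places no restriction on $\theta$.

Theorems 2 and 3 apply this result to second-price and ascending auctions. Theorems 4 and 5 cover first-price auctions and costly entry, whether or not bidders know how many rivals they face. Table 1 collects the results. There, $N$ is the number of potential bidders, $c$ is the entry cost, $V$ is the quantile function of the private component of values, and $\alpha^*$ is the share of bidders who stay out even at the lowest reserve. The distributions $F^+$ and $G^+$ describe the values and the number of the remaining bidders.

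\begin{table}[ht]
\centering\small
\caption{What Completed Sales Identify, in Addition to the Distribution of $\theta$}
\begin{tabular}{llllc}
\toprule
Format & Entry cost & Bidders & Identified objects & Theorem\\
\midrule
Second-price & None & Any private values & Profit function, up to scale & 2\\
Second-price & None & IPV & $F^+$, $G^+$ & 3\\
\midrule
First-price & $c\ge0$ & IPV, do not see $N$ & $c$, $F^+$, $G^+$ & 4\\
First-price & $c\ge0$ & IPV, see $N$ & $c$, $\alpha^*$, $V$ above $\alpha^*$, $N\mid N\ge2$ & 4\\
Second-price & $c>0$ & IPV, do not see $N$ & $c$, $F^+$, $G^+$ & 5\\
Second-price & $c>0$ & IPV, see $N$ & $c$, $\alpha^*$, $V$ above $\alpha^*$, $N\mid N\ge2$ & 5\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize IPV means symmetric independent private values given $\theta$. The first two rows exclude the memoryless case.}
\end{table}

Section 2 discusses earlier work, and Section 3 sets out the model. Section 4 treats binding reserve prices, Section 5 adds entry costs and first-price bidding, and Section 6 concludes. The appendix contains the proofs.

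\section{Related Literature}

The results connect three lines of research. The first concerns truncation and unknown competition with homogeneous items. Song (2004) uses two order statistics of the bids, and Adams (2007) uses prices together with information on the distribution of $N$. Shneyerov and Wong (2011) and Qi (2025) combine truncated prices with bidder counts. Xu (2013) and Gentry and Li (2014) study entry when participation is observed. Guerre and Luo (2026) identify first-price auctions from discontinuities in the density of the winning bid, and allow for unobserved heterogeneity from some parametric families. The proof of Theorem 4 borrows their use of discontinuities and their reconstruction of values from the top down. My results rely on variation in $\omega$, so they do not conflict with the non-identification results that Qi (2025) obtains for a constant reserve. Einav et al.\ (2015) observe such variation directly by matching identical listings.

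The second line concerns unobserved heterogeneity. Li, Perrigne, and Vuong (2000) and Krasnokutskaya (2011) apply the lemma of Kotlarski (1967) to pairs of bids. Decarolis (2018) and Larsen (2021) apply it to a reserve price and an auction price that are treated as untruncated. Roberts (2013) takes the reserve to be a monotone function of quality. Hern\'andez, Quint, and Turansick (2020) use observable variation in participation, and Luo and Xiao (2023) use several order statistics. The closest paper is Freyberger and Larsen (2022), whose separable specification I adopt. For binding reserves, they give conditions for point identification and more general conditions for partial identification. I dispense with their second order statistic, and I characterize exactly when truncation by a reserve that is bounded below can defeat deconvolution.

The third line extends Kotlarski's lemma. Evdokimov and White (2012) use analyticity to allow characteristic functions to vanish. Cho, Luo, and Xiao (2024) and Luo (2026) treat two order statistics of known ranks from a sample of known size. In those papers no unit drops out of the sample. I take from Cho, Luo, and Xiao (2024) the idea of cross-multiplying two candidate models and passing to a support boundary, which gives part (i) of Theorem 1 when $\omega$ is bounded below. Lemma 2 is a large-gap argument of the kind developed by Luo (2026). Neither device yields part (ii) of Theorem 1, because a large gap need not pin down $\omega$ when tails are heavy. When $\theta$ is known to be constant, the problem reduces to random truncation (Woodroofe, 1985). The exceptional family in Theorem 1 is the one that Lau and Rao (1982) find for the integrated Cauchy equation.

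\section{Model and Information Structures}

\subsection{Motivating Example}

Table 2 shows three second-price auctions. In each of them, the reserve is 5 and the two bidders value the item at its quality plus 2 and plus 3.

\begin{table}[ht]
\centering
\caption{Three auctions with the same reserve price}
\begin{tabular}{ccccl}
\toprule
Auction & Quality $\theta$ & Seller component $\omega$ & Values & Record\\
\midrule
1 & 4 & 1 & $(6,7)$ & $R=5$, $T=6$\\
2 & 2.5 & 2.5 & $(4.5,5.5)$ & $R=5$, $T=5$\\
3 & 1 & 4 & $(3,4)$ & None\\
\bottomrule
\end{tabular}
\end{table}

Screening depends on $\omega$, which the reserve $R$ does not reveal. It is tempting to treat $R$ and the price $T$ as two measurements of $\theta$, but selection invalidates the usual argument. Suppose that $\theta=0$, and that $\omega$ and the second-highest value are independent and uniform on $[0,1]$. Among sales with $T>R$, the covariance of $R$ and $T$ is $1/36$. Classical deconvolution would report this number as the variance of $\theta$.

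\subsection{Observables and Information Structures}

An item has quality $\theta$, with distribution $\mu$. The seller announces the reserve $R=\theta+\omega$, where $\omega$ has distribution $w$. For example, $\omega$ may reflect the seller's private cost. There are $N$ potential bidders, and bidder $i$ has the private value $\theta+\varepsilon_i$. Let $X_1\ge X_2$ be the two largest $\varepsilon_i$, with $X_j=-\infty$ if $N<j$, and write
\[
S_j(x)=\PP(X_j>x),\qquad j=1,2.
\]

Bidders observe $\theta$, $R$, and their own values. The econometrician knows the auction format and observes only
\[
\text{the distribution of }(R,T)\text{ conditional on a sale.}
\]
I call $D=T-R$ the premium.

Adding a constant to $\omega$ and to every $\varepsilon_i$, and subtracting it from $\theta$, changes nothing. I call this a translation, and all identification statements are made up to translation. Let $r_0=\inf\supp w$. When $r_0$ is finite, it can be normalized to zero.

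\subsection{Screening and the Objects of Identification}

In the IPV model, the $\varepsilon_i$ are independent draws from a continuous distribution $F$ with quantile function $V$, and they are independent of $N$. Write $p_n=\PP(N=n)$ and $G(z)=\sum_np_nz^n$. The screening threshold $\alpha^*$ is the share of bidders who stay out at the lowest reserve. Without entry costs, $\alpha^*=F(r_0)$. Define
\begin{equation}\label{plus}
F^+(x)=\frac{\max\{F(x)-\alpha^*,0\}}{1-\alpha^*},\qquad
G^+(z)=\frac{G(\alpha^*+(1-\alpha^*)z)-G(\alpha^*)}{1-G(\alpha^*)}.
\end{equation}
Thus $F^+$ is the distribution of $\varepsilon_i$ above the threshold. The function $G^+$ is the generating function of the number of bidders above the threshold, given that there is at least one.

Unless bidders condition their strategies on $N$, the pairs $(F,G)$ and $(F^+,G^+)$ generate the same sales. In that case $(F^+,G^+)$ is all that can be learned without further assumptions. If the lowest reserve screens out nobody, it consists of $F$ and the distribution of $N$ given $N\ge1$.

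\section{Identification with Binding Reserve Prices}

This section considers second-price auctions with free entry and truthful bidding. A sale occurs when $X_1\ge\omega$, and then $T=\theta+\max\{\omega,X_2\}$. Ascending button auctions have the same outcome.

\medskip
\textbf{Assumption R:}

\textit{(i) $\theta$, $\omega$, and $(X_1,X_2)$ are mutually independent.}

\textit{(ii) $S_1$ and $S_2$ are continuous on $\mathbb R$, and $\PP(X_2>\omega)>0$.}

\textit{(iii) Either $\omega$ is bounded below, or $\EE[e^{tD}\mid\text{sale}]<\infty$ for every $t>0$.}
\medskip

Assumption R(i) leaves the joint distribution of $(N,\varepsilon_1,\varepsilon_2,\dots)$ free. Bidders may be asymmetric. Their values and their number may also depend on a further demand shock that the seller does not see.

Assumption R(iii) holds automatically if reserve prices are nonnegative, since a sum of independent variables is bounded below only if each of them is. The second alternative is useful for the multiplicative model, to which this section applies after taking logarithms. It covers lognormal components, for example.

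\subsection{Deconvolution under Truncation}

Call a survival function $S$ \emph{memoryless above $r_0$} if $r_0$ is finite and there are $h>0$ and $q\in(0,1)$ such that
\[
S(x+h)=qS(x)\qquad\text{for all }x\ge r_0.
\]
The exponential and geometric distributions are the leading examples.

Call $(\theta,\omega,X)$ \emph{admissible} if the following conditions hold. The three variables are independent, $\theta$ and $\omega$ are real, and $X$ takes values in $[-\infty,\infty)$. The event $X>\omega$ has positive probability. Finally, either $\omega$ is bounded below, or $\EE[e^{t(X-\omega)}\mid X>\omega]<\infty$ for all $t>0$. Write $S(x)=\PP(X>x)$, and mark the objects of a second triple with a tilde.

\begin{theorem}
Suppose two admissible triples give the same distribution of $(\theta+\omega,\theta+X)$ conditional on $X>\omega$. After a translation of the second triple, the following statements hold.
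\begin{enumerate}
\item[(i)] $\tilde r_0=r_0$, and $\tilde S=aS$ on $(r_0,\infty)$ for a constant $a>0$.
\item[(ii)] If $S$ is not memoryless above $r_0$, then $\tilde\mu=\mu$, and $\tilde w$ is proportional to $w$ on $\{S>0\}$.
\end{enumerate}
Conversely, let $S$ be memoryless above $r_0$, with $S(r_0)>0$. Then two admissible triples with this $S$ and this $r_0$ give the same conditional distribution, although $\theta$ is constant in one and nonconstant in the other.
\end{theorem}

The proportionality constants cannot be removed, since units that are never observed can always be added to the population. Apart from these constants and the ranges that never appear in the sample, truncation costs nothing outside the memoryless case. By part (i), the data also reveal whether that case applies.

To see the role of memory, note that the premium is the overshoot of $X$ above $\omega$. Its distribution usually depends on $\omega$, and it never depends on $\theta$. The dependence between the premium and the reserve can therefore separate the two components of the reserve. If $X$ is exponential, the overshoot says nothing about $\omega$, and the separation fails.

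The proof shows that every failure is of this type. If two different distributions of $\omega$ fit the data, then the Laplace transform of $S$ extends to a meromorphic function on the plane. Its poles must be simple and must lie in one vertical arithmetic progression. This forces $S$ to be memoryless.

\subsection{General Private Values}

Let $\mathcal R=\supp w\cap\{S_2>0\}$. A seller whose own value is $\theta+v_0$ and who sets the reserve $\theta+r$ has the expected gain
\[
\Pi(r)=(r-v_0)S_1(r)+\int_r^\infty S_2(x)\,dx .
\]
As Aradillas-L\'opez, Gandhi, and Quint (2013) emphasize, this gain involves only the marginal distributions of the top two values. The difficulty is that the highest value is never observed.

\begin{theorem}
Suppose Assumption R holds and $S_2$ is not memoryless above $r_0$. Then $\mu$ is point identified, and $w$ is identified up to scale on $\{S_2>0\}$. The functions $S_2$ on $(r_0,\infty)$ and $S_1$ on $\mathcal R$ are identified up to one common positive factor. Hence, for each $v_0$, the function $\Pi$ is identified on $\mathcal R$ up to that factor.
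\end{theorem}

Sales above the reserve identify $\mu$, $w$, and $S_2$ through Theorem 1. Sales at the reserve are those in which $\omega$ falls between the top two values, and they supply $S_1$. When $\Pi$ is finite, the best reserve in $\mathcal R$ and the percentage gain from adopting it are therefore point identified. No model of participation or of the dependence among values is needed.

The exception cannot be dropped. If $S_1$ is proportional to a memoryless $S_2$ on $[r_0,\infty)$, the two triples constructed for Theorem 1 also generate the same sales at the reserve.

\subsection{Independent Private Values}

In the IPV model, the identified functions can be decomposed into values and competition.

\begin{theorem}
In the IPV model, suppose the conditions of Theorem 2 hold and $F$ is nonconstant on some interval contained in $\supp w$. Then $F^+$ and $G^+$ are point identified. If $N$ is known to be constant across auctions, then its value, $\alpha^*$, and $F$ on $(r_0,\infty)$ are point identified as well.
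\end{theorem}

The number of bidders may have any distribution, and the interval of reserves may be arbitrarily short. Some variation in $\omega$ is necessary, as the remark after the proof shows.

The identifying relation is
\[
\frac{dF}{1-F}=\frac{-dS_1}{S_1-S_2},
\]
in which $G$ does not appear. Song (2004) eliminates $N$ by using the joint distribution of two bids. Here two marginal distributions play that role, and the sales at the reserve replace the additional bid.

\subsection{Summary}

In second-price auctions with nonnegative reserves, memorylessness is the only way in which truncation can prevent the separation of quality from seller behavior. Outside that case, completed sales determine the seller's pricing problem over the reserves in $\mathcal R$. Under IPV, an interval of binding reserves determines it for all reserves above the lowest one.

\section{Identification with Entry Costs}

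Now suppose that a bidder who knows her value must pay $c\ge0$ in order to bid, as in Samuelson (1985). The cost is unknown to the econometrician. I consider both auction formats, so the case $c=0$ covers first-price auctions with a binding reserve.

\medskip
\textbf{Assumption E:}

\textit{(i) $\theta,\omega,N,\varepsilon_1,\varepsilon_2,\dots$ are independent. The common distribution $F$ of the $\varepsilon_i$ has compact support $[\underline v,\bar v]$, on which it has a continuous and strictly positive density.}

\textit{(ii) $\PP(N\ge2)>0$, and the econometrician knows which of two cases applies. In case U, bidders know only the distribution of $N$, and $\EE N^3<\infty$. In case K, bidders know $N$, and $N$ is bounded.}

\textit{(iii) The support of $\omega$ is a nondegenerate interval with left endpoint $0$, and $0\le c<\bar v$.}

\textit{(iv) Bidders are risk neutral and play the equilibrium of Lemma 1. A bidder stays out with positive probability.}
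\medskip

Part (iii) normalizes $r_0$ and ensures that sales occur. The last sentence of part (iv) says that screening does take place.

Let $W(v)$ be the probability that a bidder assigns to all of her rivals having $\varepsilon_j\le v$. In case U, $W=G'(F)/G'(1)$. In case K, $W=F^{n-1}$ when $N=n$, and I then add the subscript $n$ to equilibrium objects. The next lemma is standard; see Samuelson (1985) and Harstad, Kagel, and Levin (1990).

\begin{lemma}
Let $\omega=r<\bar v-c$. Put $x(r)=r$ if $c=0$, and otherwise let $x(r)$ be the unique solution of $(x-r)W(x)=c$. There is a symmetric equilibrium in which bidder $i$ enters if and only if $\varepsilon_i\ge x(r)$. In a second-price auction she bids her value. In a first-price auction she bids $\theta+b(\varepsilon_i;r)$, where
\[
b(v;r)=v-\frac{1}{W(v)}\left[c+\int_{x(r)}^vW(y)\,dy\right].
\]
The threshold $x(r)$ is continuous and strictly increasing, and it tends to $\bar v$ as $r\uparrow\bar v-c$.
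\end{lemma}

No sale occurs when $r\ge\bar v-c$. Let $I=[0,r_1)$, where $r_1=\min\{\sup\supp w,\ \bar v-c\}$. For $r\in I$, let $\sigma(r)$ be the probability of a sale given $\omega=r$. Let $P_r$ be the distribution of the net price $B=T-\theta$ given a sale and $\omega=r$.

\begin{lemma}
Under Assumption E, in either format, $\mu$, $I$, and the distributions $P_r$ for $r\in I$ are point identified.
\end{lemma}

Lemma 2 removes the heterogeneity. It does not reveal the sale probabilities $\sigma(r)$, because the frequency of sales at $r$ confounds them with $w$. It remains to recover the primitives from truncated price distributions with no bidder counts.

In case U, the screening threshold is $\alpha^*=F(x(0))$. In case K, let $\mathcal N=\{n\ge2:p_n>0\}$ and $n_0=\min\mathcal N$, and put $\alpha^*=F(x_{n_0}(0))$.

\subsection{First-Price Auctions}

\begin{theorem}
Under Assumption E, $\mu$ and $c$ are point identified in first-price auctions. In case U, $F^+$ and $G^+$ are point identified. In case K, the distribution of $N$ given $N\ge2$, the threshold $\alpha^*$, and $V(\alpha)$ for $\alpha\ge\alpha^*$ are point identified.
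\end{theorem}

The argument starts at the highest possible bid, which moves with the reserve. At that bid, the logarithmic derivative of the price density is a rational function of the bid, and it does not involve the sale probability. Its pole is $\bar v$, and in case K its residue gives the number of bidders. The height of the density then gives relative sale probabilities.

Case K has a further difficulty. With a positive entry cost, the bid functions for different $n$ cross. The recursion of Guerre and Luo (2026) relies on these functions being ordered, and it stops at a crossing. Variation in the reserve yields a sequence of moment conditions that carries the recursion through.

\subsection{Second-Price Auctions}

\begin{theorem}
Under Assumption E, $\mu$ and $c$ are point identified in second-price auctions. In case U, and in case K with $c=0$, $F^+$ and $G^+$ are point identified. In case K with $c>0$, the distribution of $N$ given $N\ge2$, the threshold $\alpha^*$, and $V(\alpha)$ for $\alpha\ge\alpha^*$ are point identified.
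\end{theorem}

An entry cost opens a gap between the reserve and the lowest price above it. The width of the gap is $c/W(x(r))$, so its response to the reserve traces out the marginal entrant's probability of winning. In case K, each $n\in\mathcal N$ has its own threshold, which appears as a jump in the price density.

\subsection{Summary}

With a constant reserve and unobserved $N$, Qi (2025) finds that counting active bidders identifies first-price auctions but not second-price auctions. Once sellers differ in their reserves, both formats are identified and the counts are no longer needed. This remains true although the differences among sellers are mixed with unobserved quality.

\section{Conclusion}

The reserve and transaction prices of sold items identify unobserved heterogeneity, demand, competition, and entry costs in standard private-value auctions. The underlying deconvolution theorem is not specific to auctions. It applies whenever an offer and a threshold share an additive component and only successful offers are recorded.

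The results depend on separability and on the independence of the seller's component from quality and from demand. They also concern identification only. Several steps use limits or analytic continuation, and I have not established rates of estimation. Finding those rates, and relaxing separability, are natural next questions.

\newpage
\section*{Appendix}

The proof of Theorem 1 uses the following classical results.
\begin{enumerate}
\item[(A)] A function that is continuous on a closed half-plane, holomorphic inside, and zero on a segment of the boundary is identically zero. This follows from Schwarz reflection.
\item[(B)] If the Laplace transform of a nonnegative function on $[0,\infty)$ has a finite abscissa of convergence $z_0$, then $z_0$ is a singular point (Widder, 1941, Chapter II, Theorem 5b).
\item[(C)] The zeros $u_k$ of a nonzero bounded holomorphic function on $\re u>0$ satisfy $\sum_k\re u_k/(1+|u_k|^2)<\infty$ (Rudin, 1987, Theorem 15.23, transferred to the half-plane).
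\item[(D)] An entire function is of exponential type if, on each side of some line, it is a quotient of two bounded holomorphic functions (Krein, 1947).
\item[(E)] If the Fourier transform of a function in $L^2(\mathbb R)$ extends to an entire function of exponential type, then the function has compact support (Paley--Wiener; Rudin, 1987, Theorem 19.3).
\item[(F)] For two nonzero signed measures on $\mathbb R$ with compact support, the least point of the support of their convolution is the sum of the least points of their supports (Titchmarsh; H\"ormander, 1990, Theorem 4.3.3).
\end{enumerate}

\subsection*{Proof of Theorem 1}

Call the data \emph{light-tailed} if $\EE[e^{t(X-\omega)}\mid X>\omega]<\infty$ for all $t>0$. This is a property of the observed distribution. If it fails, both $\omega$ and $\tilde\omega$ are bounded below.

Put $L(s)=\EE e^{-s\omega}$, $M(t)=\EE e^{tX}$, and $\ell=L/\tilde L$. For light-tailed data, $L(t)M(t)=\EE e^{t(X-\omega)}$ is finite for $t>0$. Both factors are positive, so both are finite. In either case, therefore, $L$ and $\tilde L$ are finite on $[0,\infty)$.

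\medskip
\noindent\textit{Step 1: Eliminating $\theta$.} For $d\ge0$, define
\[
A(s,d)=\EE[e^{-s\omega};X-\omega>d]=\int e^{-sx}S(x+d)\,w(dx).
\]
As a function of $s$, this is continuous on $\re s\ge0$ and holomorphic inside. With $\varphi_\mu$ denoting the characteristic function of $\mu$,
\begin{equation}\label{data}
\EE\big[e^{i\xi(\theta+\omega)}\mathbf 1\{X-\omega>d\}\mid X>\omega\big]
=\varphi_\mu(\xi)\frac{A(-i\xi,d)}{A(0,0)} .
\end{equation}
The left side is the same for both triples, and $\varphi_\mu\varphi_{\tilde\mu}$ does not vanish near zero. Hence $A(s,d)\tilde A(s,0)=\tilde A(s,d)A(s,0)$ on a segment of the imaginary axis. By (A), this holds on the whole half-plane. For real $s\ge0$ we obtain
\begin{equation}\label{rho}
A(s,d)=\rho(s)\tilde A(s,d)\quad\text{for all }d\ge0,
\qquad\text{where }\rho(s)=\frac{A(s,0)}{\tilde A(s,0)}>0 .
\end{equation}

\medskip
\noindent\textit{Step 2: If $\rho$ is constant, all the conclusions of (i) and (ii) hold.} By uniqueness of Laplace transforms,
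\begin{equation}\label{meas}
S(x+d)\,w(dx)=\rho\,\tilde S(x+d)\,\tilde w(dx)\qquad\text{for all }d\ge0 .
\end{equation}
The support of the measure $Sw$ has infimum $r_0$, so taking $d=0$ gives $\tilde r_0=r_0$.

For $Sw$-almost every $x$, equation \eqref{meas} gives $S(x+d)/S(x)=\tilde S(x+d)/\tilde S(x)$ for all rational $d\ge0$. By right-continuity, it holds for all $d\ge0$. Thus $\tilde S$ is a multiple of $S$ on $[x,\infty)$. The multiple is the same for any two such points, and their infimum is $r_0$. This proves (i), and \eqref{meas} then shows that $\tilde w$ is proportional to $w$ on $\{S>0\}$.

Finally, \eqref{data} becomes $[\varphi_\mu(\xi)-\varphi_{\tilde\mu}(\xi)]A(-i\xi,0)=0$. By (A), the second factor vanishes on no interval. Continuity gives $\mu=\tilde\mu$.

\medskip
\noindent\textit{Step 3: Light-tailed data.} For $s\ge0$ and $t>0$,
\[
\int_0^\infty te^{ty}A(s,y)\,dy
=\EE\big[e^{-s\omega}(e^{t(X-\omega)}-1)^+\big]
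=L(s+t)M(t)-\EE\big[e^{-s\omega}\min\{1,e^{t(X-\omega)}\}\big].
\]
As $t\to\infty$, the middle expression tends to infinity, while the last expectation is at most $L(s)$. The same is true for the second triple. By \eqref{rho},
\[
\rho(s)=\lim_{t\to\infty}\ell(s+t)\frac{M(t)}{\tilde M(t)},
\qquad\text{so}\qquad
\frac{\rho(s)}{\rho(0)}=\lim_{t\to\infty}\frac{\ell(s+t)}{\ell(t)} .
\]
As in Karamata's theory of regular variation, the last limit turns sums in $s$ into products. It is positive and continuous, so $\rho(s)=\rho(0)e^{-\kappa s}$ for some real $\kappa$. Translating the second triple by $\kappa$ multiplies $\tilde A(s,d)$ by $e^{-\kappa s}$. This makes $\rho$ constant, and Step 2 applies.

In Steps 4 to 7 the data are not light-tailed. Translate both triples so that $r_0=\tilde r_0=0$.

\medskip
\noindent\textit{Step 4: The boundary.} As $s\to\infty$, the probability measure $e^{-sx}w(dx)/L(s)$ on $[0,\infty)$ concentrates at zero. Since $S$ is bounded and right-continuous, $A(s,d)/L(s)\to S(d)$. Also $S(0)>0$. Equation \eqref{rho} therefore gives $S(d)/S(0)=\tilde S(d)/\tilde S(0)$. Thus $\tilde S=aS$ on $[0,\infty)$, which proves (i).

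If $w=\tilde w$, then $\rho=1/a$ and Step 2 applies. Assume from now on that $w\ne\tilde w$. The function $\ell$ is then meromorphic and nonconstant on $\re u>0$. I show that $S$ is memoryless above zero, which proves (ii).

\medskip
\noindent\textit{Step 5: Meromorphic continuation.} For $s>0$, define a signed measure on $[0,\infty)$ and its transform by
\[
\nu_s(dx)=e^{-sx}\big(w-a\rho(s)\tilde w\big)(dx),\qquad
\Phi_s(z)=\int e^{zx}\nu_s(dx)=L(s-z)-a\rho(s)\tilde L(s-z).
\]
Distinct probability measures are not proportional, so $\Phi_s$ is not identically zero. By \eqref{rho} and Step 4, the function $g=S$ satisfies
\begin{equation}\label{ann}
\int g(x+d)\,\nu_s(dx)=0\qquad\text{for all }s>0\text{ and }d\ge0 .
\end{equation}

Let $g$ be any bounded measurable solution of \eqref{ann} on $[0,\infty)$, and put $\hat g(z)=\int_0^\infty e^{-zy}g(y)\,dy$. I use Carleman's classical device for convolution equations. Multiplying \eqref{ann} by $e^{-zd}$ and integrating over $d$ gives, for $0<\re z<s$,
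\begin{equation}\label{cont}
\hat g(z)\Phi_s(z)=\int\left[\int_0^xe^{z(x-y)}g(y)\,dy\right]\nu_s(dx).
\end{equation}
Both $\Phi_s$ and the right side are holomorphic on $\re z<s$ and bounded on $\re z\le s/2$. Three facts follow. First, $\hat g$ extends to a meromorphic function on $\mathbb C$. Second, at a pole of $\hat g$ of order $k$, every $\Phi_s$ vanishes to order at least $k$. Third, taking $s=2$, $\hat g$ is a quotient of bounded holomorphic functions on $\re z<1$, while it is bounded on $\re z>1$.

\medskip
\noindent\textit{Step 6: The poles of $\hat S$.} Let $z_0\le0$ be the abscissa of convergence of $\hat S$. It is finite, because $\PP(X-\omega>d)\le S(d)$ and the data are not light-tailed. By (B), $z_0$ is a pole. Every pole $\zeta$ has $\re\zeta\le z_0$, and by Step 5 it satisfies
\begin{equation}\label{pole}
L(s-\zeta)=a\rho(s)\tilde L(s-\zeta)\qquad\text{for all }s>0 .
\end{equation}

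If $\zeta$ were a multiple pole, we would also have $L'(s-\zeta)=a\rho(s)\tilde L'(s-\zeta)$. Then $L'\tilde L-L\tilde L'$ would vanish on a half-line, and $\ell$ would be constant. Hence all poles are simple.

Next, put $\delta=z_0-\zeta$, so that $\re\delta\ge0$. Combining \eqref{pole} at $\zeta$ and at $z_0$ gives $L(u+\delta)\tilde L(u)=\tilde L(u+\delta)L(u)$ for real $u>-z_0$. By the identity theorem,
\[
\ell(u+\delta)=\ell(u)\qquad\text{on }\re u>0 .
\]
Suppose $\re\delta>0$. The bounded holomorphic function $L-\ell(1)\tilde L$ then vanishes at $u_k=1+k\delta$ for $k=0,1,2,\dots$. For these points the series in (C) diverges. The function is therefore zero, and $\ell$ is constant, a contradiction.

So $\delta=i\tau$, where $\tau$ belongs to the group of real numbers satisfying $\ell(\cdot+i\tau)=\ell$. This group is discrete, because $\ell$ is nonconstant and holomorphic near $1$. It is thus contained in $(2\pi/h)\mathbb Z$ for some $h>0$. We conclude that the poles of $\hat S$ are simple and lie in $z_0+(2\pi i/h)\mathbb Z$.

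\medskip
\noindent\textit{Step 7: Removing the poles.} Let $q=e^{z_0h}$ and $g(y)=S(y+h)-qS(y)$ for $y\ge0$. This function is bounded and right-continuous, and it solves \eqref{ann}. Its transform is
\[
\hat g(z)=(e^{zh}-q)\hat S(z)-\int_0^he^{z(h-y)}S(y)\,dy .
\]
The factor $e^{zh}-q$ vanishes at every pole of $\hat S$, so $\hat g$ is entire. By Step 5 and (D), it is of exponential type. Now $\xi\mapsto\hat g(1+i\xi)$ is the Fourier transform of the square-integrable function $e^{-y}g(y)\mathbf 1\{y\ge0\}$. By (E), $g$ has compact support.

Suppose that $g$ is not identically zero. By right-continuity, its essential support has a largest point $y_0>0$, and $g=0$ on $[y_0,\infty)$. Let $\nu_s^0$ be the restriction of $\nu_s$ to $[0,y_0)$, and let $\check g(y)=g(-y)\mathbf 1\{y\le0\}$. Equation \eqref{ann} says that $\check g*\nu_s^0$ vanishes on $(-\infty,0]$. If $\nu_s^0$ were nonzero, then by (F) the support of this convolution would begin at $-y_0+\min\supp\nu_s^0<0$. Hence $\nu_s^0=0$ for all $s>0$.

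Both $w$ and $\tilde w$ give positive mass to $[0,y_0)$. It follows that $a\rho(s)=w([0,y_0))/\tilde w([0,y_0))$ does not depend on $s$. By \eqref{pole} at $\zeta=z_0$, the function $\ell$ is constant, a contradiction.

Therefore $S(y+h)=qS(y)$ for all $y\ge0$. Since $S(0)>0$ and $S(y)\to0$ as $y\to\infty$, we have $q<1$. This proves (ii).

\medskip
\noindent\textit{Step 8: The converse.} Let $S(x+h)=qS(x)$ on $[r_0,\infty)$. Let $\omega_0$ have any distribution $w_0$ whose support has infimum $r_0$. In the first triple, take $\theta=0$ and $\omega=\omega_0+J$, where $J$ is independent and equals $0$ or $h$ with equal probability. In the second, take $\tilde\omega=\omega_0$, and let $\tilde\theta$ equal $0$ or $h$ with probabilities $1/(1+q)$ and $q/(1+q)$. In both triples, for every Borel set $E$ and every $d\ge0$, the probability $\PP(\theta+\omega\in E,\ X-\omega>d)$ is a constant multiple of
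\[
\int\big[\mathbf 1_E(x)+q\mathbf 1_E(x+h)\big]S(x+d)\,w_0(dx).
\]
The two conditional distributions therefore coincide. \hfill$\blacksquare$

\subsection*{Proof of Theorem 2}

A sale has $D>0$ exactly when $X_2>\omega$, and then $(R,T)=(\theta+\omega,\theta+X_2)$. Theorem 1, with $X=X_2$, gives the claims about $\mu$, $w$, and $S_2$.

Let $\pi_j=\int S_j\,dw$. Among all sales, $R$ has the distribution $\mu*(S_1w)/\pi_1$. Among sales with $D>0$, it has the distribution $\mu*(S_2w)/\pi_2$. The share of sales with $D>0$ is $\pi_2/\pi_1$. Hence $\mu*(S_jw)/\pi_2$ is observed for $j=1,2$.

Since $\mu$ is identified, the Fourier transform of $S_jw/\pi_2$ is identified near zero. It extends to a half-plane, because $L$ is finite on $[0,\infty)$. By (A), the measure $S_jw/\pi_2$ is identified. The ratio $S_1/S_2$ is therefore identified $w$-almost everywhere on the open set $\{S_2>0\}$, and by continuity everywhere on $\mathcal R$. \hfill$\blacksquare$

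\subsection*{Proof of Theorem 3}

Put $s_j=S_j/S_1(r_0)$, where values at $r_0=-\infty$ are read as limits. Since $r_0=\inf\mathcal R$, Theorem 2 identifies $s_2$ on $(r_0,\infty)$ and $s_1$ on $\mathcal R$.

In the IPV model, $S_1=1-G(F)$ and $S_1-S_2=(1-F)G'(F)$ wherever $F<1$. By \eqref{plus}, we have $s_j=\gamma_j(F^+)$ above $r_0$, where
\[
\gamma_1(z)=1-G^+(z),\qquad \gamma_2(z)=1-G^+(z)-(1-z)(G^+)'(z).
\]
Both functions are real analytic on $(0,1)$ and tend to zero as $z\uparrow1$. Assumption R(ii) implies that $G^+$ puts positive probability on two or more bidders. Thus $\gamma_2'(z)=-(1-z)(G^+)''(z)<0$ on $(0,1)$.

It follows that $\gamma_2$ has a real analytic inverse $\chi$ on $(0,\bar y)$, where $\bar y=\gamma_2(0)=s_2(r_0)$ is identified. The function $\Lambda=\gamma_1\circ\chi$ is real analytic on $(0,\bar y)$ and satisfies $s_1=\Lambda(s_2)$. By hypothesis, $s_2(\mathcal R)$ contains an open subinterval of $(0,\bar y)$. So $\Lambda$ is identified on that subinterval, and by analyticity on all of $(0,\bar y)$.

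We have $\Lambda(y)-y=(1-\chi)(G^+)'(\chi)>0$ and $\Lambda'=-(G^+)'(\chi)\chi'$. Dividing, and integrating from $\chi(\bar y)=0$, gives
\[
1-\chi(y)=\exp\left(-\int_y^{\bar y}\frac{\Lambda'(u)}{\Lambda(u)-u}\,du\right).
\]
Thus $\chi$ is identified, and so are $F^+=\chi\circ s_2$ and $G^+=1-\Lambda\circ\chi^{-1}$.

If $N$ is a constant $n$, then $n\ge2$ and $G^+$ is a polynomial of degree $n$. The ratio of its coefficients on $z^{n-1}$ and $z^n$ is $n\alpha^*/(1-\alpha^*)$. This identifies $n$ and $\alpha^*$, and \eqref{plus} then gives $F$ above $r_0$. \hfill$\blacksquare$

\medskip
\noindent\textit{Remark.} If $\omega$ is constant, the data depend on $(F^+,G^+)$ only through $s_2$. Any generating function on $\{1,2,\dots\}$ with derivative $1-\bar y$ at zero then fits the data, together with the corresponding $F^+=\chi\circ s_2$.

\subsection*{Proof of Lemma 1}

The function $W$ is continuous and nondecreasing, with $W(\bar v)=1$. For $c>0$, the threshold is the inverse of the continuous and strictly increasing map $x\mapsto x-c/W(x)$ on $\{W>0\}$. This gives the stated properties of $x=x(r)$.

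In a first-price auction, $b(\cdot\,;r)$ is continuous and strictly increasing over the types that enter. Its lowest value is $r$, unless $c=0$, $r<\underline v$, and $W(\underline v)=0$, in which case lower bids never win. Bids above its range are not profitable deviations. A bidder of type $v$ who enters and imitates type $y\ge x$ earns
\[
(v-y)W(y)+\int_x^yW,
\]
whose derivative in $y$ is $(v-y)W'(y)$. Her best payoff from entering is $\int_x^vW\ge0$ if $v\ge x$, attained at $y=v$. If $v<x$, it is at most zero.

In a second-price auction, truthful bidding is dominant after entry. Type $v\ge x$ earns $(v-r)W(x)+\int_x^v(v-y)\,dW(y)-c=\int_x^vW\ge0$. Type $v<x$ earns at most $(v-r)^+W(x)-c\le0$. \hfill$\blacksquare$

\medskip
For later use, let $\bar b(r)=b(\bar v;r)$. Integration by parts gives
\begin{align}
\bar b(r)&=\bar v-c-\int_{x(r)}^{\bar v}W(y)\,dy=r+\int_{x(r)}^{\bar v}(y-r)\,dW(y),\label{top}\\
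b(v;r)W(v)&=\bar b(r)-\int_v^{\bar v}y\,dW(y).\label{down}
\end{align}
Assumptions E(iii) and E(iv) imply that $x(r)>\underline v$ for all $r\in I$ close to $r_1$. In case K, this holds for every $n\in\mathcal N$, and it holds on all of $I$ if $c>0$. By \eqref{top}, $\bar b$ is continuous, and it is strictly increasing wherever $x(r)>\underline v$.

\subsection*{Proof of Lemma 2}

Let $\bar d(r)$ be the top of the support of $D$, given a sale and $\omega=r\in I$. In a second-price auction, $\bar d(r)=\bar v-r$. In a first-price auction, $\bar d(r)=\bar b(r)-r$, maximized over $n\in\mathcal N$ in case K. By \eqref{top}, $\bar d$ is continuous and strictly decreasing in every case.

Since $0\in\supp w$, the top of the observed support of $D$ is $\bar d(0)$. As $d\uparrow\bar d(0)$, the event $D>d$ confines $\omega$ to an interval that shrinks to $\{0\}$. Conditional on a sale, $\theta$ has distribution $\mu$ and is independent of $(\omega,D)$. The distribution of $R$ given a sale and $D>d$ therefore converges weakly to $\mu$, which is thus identified.

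Next,
\[
\EE[e^{i\xi R+i\eta D}\mid\text{sale}]=\varphi_\mu(\xi)\,\EE[e^{i\xi\omega+i\eta D}\mid\text{sale}].
\]
For each real $\eta$, the last factor is identified for $\xi$ near zero. Since $\omega\ge0$, result (A) identifies it for all $\xi$. This gives the distribution of $(\omega,D)$ among sales. It determines $I$, and it determines $P_r$ for $w$-almost every $r\in I$. By Lemma 1, $r\mapsto P_r$ is weakly continuous. Since $I\subset\supp w$, every $P_r$ is identified. \hfill$\blacksquare$

\subsection*{Proof of Theorem 4}

By Lemma 2, it suffices to work with the distributions $P_r$.

\medskip
\noindent\textit{Step 1: The density at the highest bid.} Let $H=G$ in case U, and let $H(\alpha)=\alpha^n$ for a fixed $n\in\mathcal N$ in case K. The bid $\beta(\alpha)=b(V(\alpha);r)$ satisfies $\beta'=(V-\beta)H''/H'>0$ on $(F(x(r)),1]$. Before conditioning on a sale, the density $j$ of the winning net bid is given by
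\[
j(\beta(\alpha))=\frac{H'(\alpha)}{\beta'(\alpha)}=\frac{H'(\alpha)^2}{H''(\alpha)\,[V(\alpha)-\beta(\alpha)]}.
\]
This density is continuously differentiable above the lowest bid, up to and including $t=\bar b(r)$ from the left. Differentiating and setting $\alpha=1$ gives
\begin{equation}\label{rat}
j(t-)=\frac{H'(1)^2}{H''(1)(\bar v-t)},\qquad
\frac{j'(t-)}{j(t-)}=\frac{k}{\bar v-t}-\frac{C}{(\bar v-t)^2},
\end{equation}
where
\[
k=3-\frac{H'(1)H'''(1)}{H''(1)^2},\qquad C=\frac{V'(1)H'(1)}{H''(1)}>0 .
\]
Neither $k$ nor $C$ depends on $r$. As $r$ varies in $I$, the point $t$ covers a nondegenerate interval. A rational function is determined by its values on an interval. Knowledge of $t$ and of $j'(t-)/j(t-)$ for all $r\in I$ therefore determines $\bar v$ and $k$. For $H(\alpha)=\alpha^n$, we have $k=2+1/(n-1)$.

\medskip
\noindent\textit{Step 2: Case U.} The density of $P_r$ is $j/\sigma(r)$, with $\sigma(r)=S_1(x(r))$. Step 1 identifies $\bar v$. The first formula in \eqref{rat} then identifies $\lambda(r)=\sigma(r)/\sigma(0)$. This function is continuous, nonincreasing, and nonconstant on $I$.

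For $y\in(0,1)$, let $v(y)$ solve $S_1(v)=y\sigma(0)$. If $y<\lambda(r)$, then $b(v(y);r)$ is the quantile of $P_r$ of order $1-y/\lambda(r)$, so it is identified. Choose $r$ with $y<\lambda(r)<1$. Then $x(r)>\underline v$ and $\bar b(r)>\bar b(0)$, and \eqref{down} gives
\[
W(v(y))=\frac{\bar b(r)-\bar b(0)}{b(v(y);r)-b(v(y);0)} .
\]
Using \eqref{down} again identifies $\int_{v(y)}^{\bar v}u\,dW(u)$. Its derivative with respect to $W(v(y))$ is $-v(y)$, so $v(y)$ is identified.

Thus $S_1/\sigma(0)$ and $W$ are known on $(\max\{x(0),\underline v\},\bar v)$. Since $dS_1=-G'(1)W\,dF$, the measure $dF$ is known there up to scale, which gives $F^+$. The identity $G^+(F^+)=1-S_1/\sigma(0)$ gives $G^+$. Finally, for any $r$ with $\lambda(r)<1$, we have $x(r)=v(\lambda(r))$ and $c=(x(r)-r)W(x(r))$.

\medskip
\noindent\textit{Step 3: Case K, the number of bidders.} A lone bidder pays the reserve. On $(r,\infty)$, the density of $P_r$ is therefore $\sum_{n\in\mathcal N}p_nj_n/\sigma(r)$. The supports of the $j_n$ have a common left endpoint, which is $r$ if $c>0$ and $\max\{r,\underline v\}$ if $c=0$. Since $x_n(r)$ is nondecreasing in $n$, equation \eqref{top} shows that $\bar b_n(r)$ is strictly increasing in $n$.

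The points at which the density jumps down are thus exactly the $\bar b_n(r)$, in the order of $n$. At such a point $t$, the jump of the derivative divided by the jump of the density equals $j_n'(t-)/j_n(t-)$. Step 1 identifies $\bar v$ and the integer $n$ that belongs to each jump. The size of the jump identifies $p_n/\sigma(r)$, and hence the distribution of $N$ given $N\ge2$.

\medskip
\noindent\textit{Step 4: Case K, values.} Take two models that generate the same $P_r$. By Step 3, they share $\mathcal N$, $\bar v$, and the quantities $\bar b_n(r)$ and $p_n/\sigma(r)$ for $n\in\mathcal N$. For all $\alpha\in(0,1]$, define
\[
\beta_n(\alpha;r)=\alpha^{1-n}\left[\bar b_n(r)-\int_\alpha^1V(e)\,d(e^{n-1})\right],
\]
and let $\alpha_n(r)=F(x_n(r))$. By \eqref{down}, $\beta_n$ is the equilibrium bid on $(\alpha_n(r),1]$, where it exceeds $r$. If $\alpha_n(r)>0$, then $\beta_n(\alpha_n(r);r)=r$.

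Let $\hat\alpha$ be the smallest number such that $V=\tilde V$ on $[\hat\alpha,1]$. Then $\beta_n=\tilde\beta_n$ on $[\hat\alpha,1]\cap(0,1]$. I claim that $\hat\alpha\le\alpha^*=\alpha_{n_0}(0)$. Suppose instead that $\hat\alpha>\alpha^*$.

We have $\alpha_n(r)\ge\hat\alpha$ exactly when $\beta_n(\cdot\,;r)$ takes the value $r$ on $[\hat\alpha,1]$, and then $\alpha_n(r)$ is the largest such point. In that event the two models have the same $\alpha_n(r)$ and the same $j_n$. The remaining set $\mathcal A(r)=\{n\in\mathcal N:\alpha_n(r)<\hat\alpha\}$ is also common to both models. It is nonempty for small $r$ and shrinks as $r$ grows. It therefore equals a fixed nonempty set $\mathcal A$ on some open subinterval of $I$.

On this subinterval, let $u(r)=\max_{n\in\mathcal A}\beta_n(\hat\alpha;r)$. Near a point at which the number of maximizers is smallest, the set of maximizers is constant, by continuity. Fix a nondegenerate compact interval $I_0$ on which this set equals $\mathcal J$. There is then $\eta>0$ such that, for $r\in I_0$ and $b\in(u(r)-\eta,u(r))$, two things hold. First, $b>\beta_n(\hat\alpha;r)$ for $n\in\mathcal A\setminus\mathcal J$. Second, $b$ is interior to the support of $j_n$ and of $\tilde j_n$ for $n\in\mathcal J$.

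For such $(b,r)$, each $n\notin\mathcal J$ contributes the same amount to $P_r(B>b)$ in both models. For $n\in\mathcal J$, write the quantile that bids $b$ as $\hat\alpha z_n^{1/(n-1)}$, with $z_n\in(0,1)$. By the definition of $\beta_n$,
\begin{equation}\label{z}
z_nb+\int_{z_n}^1V\big(\hat\alpha y^{1/(n-1)}\big)\,dy=u(r).
\end{equation}
For $m=0,1,2,\dots$, define
\[
Q_m=\sum_{n\in\mathcal J}\int_{z_n}^1y^{-m}\phi_n(y)\,dy,\qquad
\phi_n(y)=\PP(N=n\mid N\ge2)\,\hat\alpha^n\,\frac{n}{n-1}\,y^{1/(n-1)} .
\]
The functions $\phi_n$ are the same in both models. Each $n\in\mathcal J$ contributes $(p_n/\sigma(r))(1-\hat\alpha^nz_n^{n/(n-1)})$ to $P_r(B>b)$. Hence $Q_0=\tilde Q_0$. If $\mathcal J$ has a single element, it follows that $z_n=\tilde z_n$.

If $\mathcal J$ has several elements, then $c>0$. Indeed, for $c=0$ the bid $v-\int_r^v[F(y)/F(v)]^{n-1}dy$ is strictly increasing in $n$. So $u(r)$ is continuous and strictly increasing, and $u$ can replace $r$ as a variable. The derivative of the left side of \eqref{z} in $z_n$ is $b-V<0$. By the implicit function theorem, $z_n$ is continuously differentiable in $(b,u)$, with $\partial_uz_n=-z_n^{-1}\partial_bz_n$. It follows that
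\[
\partial_bQ_{m+1}=-\partial_uQ_m,\qquad \lim_{b\uparrow u}Q_{m+1}(b,u)=0 .
\]
The same relations hold in the second model. By induction, $Q_m=\tilde Q_m$ for every $m$, for $u$ in the interior of $u(I_0)$ and $u-\eta<b<u$. This is analogous to the recovery of moments in random-coefficient regression (Beran and Hall, 1992).

Polynomials in $1/y$ are dense among continuous functions on any compact subinterval of $(0,1]$. Therefore
\[
\sum_{n\in\mathcal J}\phi_n(y)\big[\mathbf 1\{y>z_n\}-\mathbf 1\{y>\tilde z_n\}\big]=0
\qquad\text{for almost every }y\in(0,1).
\]
The $\phi_n$ are distinct powers of $y$, so they are linearly independent on every interval. Hence $z_n=\tilde z_n$ for each $n\in\mathcal J$ in this case too.

In both cases, for $n\in\mathcal J$ and $r$ interior to $I_0$, the inverse bid functions of the two models agree just below $u(r)$. So $\beta_n=\tilde\beta_n$ on a left neighborhood of $\hat\alpha$. Since $V=\beta_n+\alpha\beta_n'/(n-1)$, we get $V=\tilde V$ there. This contradicts the definition of $\hat\alpha$ and proves the claim.

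By symmetry, $\hat\alpha\le\tilde\alpha^*$ as well. If $\alpha^*>\tilde\alpha^*$, then $0=\beta_{n_0}(\alpha^*;0)=\tilde\beta_{n_0}(\alpha^*;0)>0$, which is impossible. The reverse inequality is excluded in the same way. Thus $\alpha^*=\tilde\alpha^*$, and $V=\tilde V$ on $[\alpha^*,1]$. The entry condition at $r=0$ gives $c=V(\alpha^*)(\alpha^*)^{n_0-1}$. This formula also holds when $\alpha^*=0$, since then $c=0$. \hfill$\blacksquare$

\subsection*{Proof of Theorem 5}

Again, Lemma 2 identifies $\mu$ and the distributions $P_r$.

\medskip
\noindent\textit{Case U.} The restriction of $P_r$ to $(r,\infty)$ has support $[x^+(r),\bar v]$, where $x^+(r)=\max\{x(r),\underline v\}$. So $x^+(r)$ is identified. For $y\ge x^+(r)$,
\[
P_r(B>y)=\frac{S_2(y)}{S_1(x^+(r))}.
\]
Put $s_j=S_j/\sigma(0)$. Taking $r=0$ identifies $s_2$ on $[x^+(0),\bar v]$. For $y<\bar v$ close to $\bar v$, the ratio $P_0(B>y)/P_r(B>y)$ identifies $s_1(x^+(r))$.

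The set $x^+(I)$ is a nondegenerate interval in $[\underline v,\bar v)$, and $s_j=\gamma_j(F^+)$ on $[x^+(0),\bar v]$. The argument in the proof of Theorem 3 therefore identifies $F^+$ and $G^+$. On $[x^+(0),\bar v]$, we have $W=(G^+)'(F^+)/(G^+)'(1)$. For any $r$ with $x^+(r)>x^+(0)$, we have $x(r)=x^+(r)$, so $c=(x(r)-r)W(x(r))$ is identified.

\medskip
\noindent\textit{Case K.} If $c>0$, then $P_r$ puts no mass on $(r,r+c)$. If $c=0$, then for $r\in I$ with $r>\underline v$ it puts mass on every interval $(r,r+\delta)$. The data thus reveal whether $c=0$. If so, strategies do not depend on $N$, and the argument for case U applies.

Suppose that $c>0$. For $n\in\mathcal N$, the thresholds $x_n(r)$ lie in $(\max\{r,\underline v\},\bar v)$ and are strictly increasing in $n$. On $(r,\bar v)$, the density of $P_r$ is
\[
\frac{1}{\sigma(r)}\sum_{n\in\mathcal N}p_n\,n\,[1-F(y)]\,W_n'(y)\,\mathbf 1\{y>x_n(r)\}.
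\]
Its jumps identify the functions $x_n(\cdot)$, in the order of $n$. Comparing the densities of $P_r$ and $P_0$ near $\bar v$ identifies $\sigma(r)/\sigma(0)$.

On the interval $x_n(I)$, the entry condition identifies the function
\[
u_n(y)=\frac{1}{y-x_n^{-1}(y)}=\frac{W_n(y)}{c},
\]
which has a strictly positive derivative. Take the jump of the density of $P_r$ at $y=x_n(r)$, multiply it by $\sigma(r)/\sigma(0)$, and divide it by $u_n'(y)$. The result is
\[
\frac{ncp_n}{\sigma(0)}\Big[1-c^{1/(n-1)}u_n(y)^{1/(n-1)}\Big].
\]
This is a known function of $u_n$ on a nondegenerate interval. Distinct powers are linearly independent, so its exponent and its two coefficients are unique. They identify $n$, $c$, and $p_n/\sigma(0)$.

The distribution of $N$ given $N\ge2$ follows. So do the thresholds $\alpha_n(0)=[c/x_n(0)]^{1/(n-1)}$, including $\alpha^*$. Finally, for $y\ge x_{n_0}(0)$,
\[
P_0(B>y)=\sum_{n\in\mathcal N}\frac{p_n}{\sigma(0)}\,\psi_n\big(\max\{F(y),\alpha_n(0)\}\big),
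\qquad \psi_n(\alpha)=1-n\alpha^{n-1}+(n-1)\alpha^n .
\]
The right side is a known and strictly decreasing function of $F(y)\in[\alpha^*,1]$. Hence $V$ is identified on $[\alpha^*,1]$. \hfill$\blacksquare$

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adams, C. P. (2007). Estimating demand from eBay prices. \textit{International Journal of Industrial Organization}, 25:1213--1232.

Aradillas-L\'opez, A., Gandhi, A., and Quint, D. (2013). Identification and inference in ascending auctions with correlated private values. \textit{Econometrica}, 81:489--534.

Athey, S. and Haile, P. A. (2002). Identification of standard auction models. \textit{Econometrica}, 70:2107--2140.

Beran, R. and Hall, P. (1992). Estimating coefficient distributions in random coefficient regressions. \textit{Annals of Statistics}, 20:1970--1984.

Cho, J., Luo, Y., and Xiao, R. (2024). Deconvolution from two order statistics. arXiv:2403.17777.

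Decarolis, F. (2018). Comparing public procurement auctions. \textit{International Economic Review}, 59:391--419.

Einav, L., Kuchler, T., Levin, J., and Sundaresan, N. (2015). Assessing sale strategies in online markets using matched listings. \textit{American Economic Journal: Microeconomics}, 7(2):215--247.

Evdokimov, K. and White, H. (2012). Some extensions of a lemma of Kotlarski. \textit{Econometric Theory}, 28:925--932.

Freyberger, J. and Larsen, B. J. (2022). Identification in ascending auctions, with an application to digital rights management. \textit{Quantitative Economics}, 13:505--543.

Gentry, M. and Li, T. (2014). Identification in auctions with selective entry. \textit{Econometrica}, 82:315--344.

Guerre, E. and Luo, Y. (2026). Nonparametric identification of first-price auction with unobserved competition: A density discontinuity framework. arXiv:1908.05476, version of May 2026.

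Guerre, E., Perrigne, I., and Vuong, Q. (2000). Optimal nonparametric estimation of first-price auctions. \textit{Econometrica}, 68:525--574.

Harstad, R. M., Kagel, J. H., and Levin, D. (1990). Equilibrium bid functions for auctions with an uncertain number of bidders. \textit{Economics Letters}, 33:35--40.

Hern\'andez, C., Quint, D., and Turansick, C. (2020). Estimation in English auctions with unobserved heterogeneity. \textit{RAND Journal of Economics}, 51:868--904.

H\"ormander, L. (1990). \textit{The Analysis of Linear Partial Differential Operators I}. Springer, 2nd edition.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \textit{Pacific Journal of Mathematics}, 20:69--76.

Krasnokutskaya, E. (2011). Identification and estimation of auction models with unobserved heterogeneity. \textit{Review of Economic Studies}, 78:293--327.

Krein, M. G. (1947). A contribution to the theory of entire functions of exponential type. \textit{Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya}, 11:309--326.

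Larsen, B. J. (2021). The efficiency of real-world bargaining: Evidence from wholesale used-auto auctions. \textit{Review of Economic Studies}, 88:851--882.

Lau, K.-S. and Rao, C. R. (1982). Integrated Cauchy functional equation and characterizations of the exponential law. \textit{Sankhy\=a A}, 44:72--90.

Li, T., Perrigne, I., and Vuong, Q. (2000). Conditionally independent private information in OCS wildcat auctions. \textit{Journal of Econometrics}, 98:129--161.

Luo, Y. (2026). A tail-geometric approach to Kotlarski's lemma with order statistics. arXiv:2611.23642.

Luo, Y. and Xiao, R. (2023). Identification of auction models using order statistics. arXiv:2205.12917.

Qi, T. (2025). Identification in auctions with truncated transaction prices. arXiv:2510.04464.

Roberts, J. W. (2013). Unobserved heterogeneity and reserve prices in auctions. \textit{RAND Journal of Economics}, 44:712--732.

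Rudin, W. (1987). \textit{Real and Complex Analysis}. McGraw-Hill, 3rd edition.

Samuelson, W. F. (1985). Competitive bidding with entry costs. \textit{Economics Letters}, 17:53--57.

Shneyerov, A. and Wong, A. C. L. (2011). Identification in first-price and Dutch auctions when the number of potential bidders is unobservable. \textit{Games and Economic Behavior}, 72:574--582.

Song, U. (2004). Nonparametric estimation of an eBay auction model with an unknown number of bidders. Working paper.

Widder, D. V. (1941). \textit{The Laplace Transform}. Princeton University Press.

Woodroofe, M. (1985). Estimating a distribution function with truncated data. \textit{Annals of Statistics}, 13:163--177.

Xu, P. (2013). Nonparametric estimation of entry cost in first-price procurement auctions. \textit{Journal of Applied Econometrics}, 28:1046--1065.

\endgroup

\end{document}
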